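\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}

\title{Shortest Delay Routing: Instability and Resource Pooling\\ in Multihop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an open network of FIFO exponential queues in which each customer selects a route on arrival. Under shortest delay routing (SDR) it takes the route whose current delays have the smallest sum. Does this rule make a heavily loaded network behave as one pooled resource? The question goes back to the Brownian analysis of Laws (1992) and Kelly and Laws (1993). We show that the answer is no: in a three-station network that satisfies the complete resource pooling condition, SDR is transient strictly below capacity. We then find how much capacity can be lost. For routes of at most $d$ stations, the worst-case stability threshold of SDR is exactly $1/d$ of capacity, even among feedforward networks. Finally, we prove that a weighted form of the rule, which also counts customers on their way to a station, achieves pooling in every feedforward network whose stations form a single critical cut.
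\end{abstract}

\section{Introduction}

Consider a network of single-server stations used by customers of several types. Each type has a list of routes. A customer is assigned a route on arrival and then queues at each of its stations in turn. Service is first-in-first-out (FIFO), so the route is the only decision. One would like a routing rule to have two properties: (a) the network is stable whenever some split of the traffic leaves every station underloaded; (b) close to capacity the bottleneck stations are {\em pooled}, that is, their combined workload is as small as that of one server with their combined capacity.

The obvious candidate is {\em shortest delay routing} (SDR): compute each station's expected delay from its present queue, and take the route with the smallest total. This rule needs no knowledge of arrival rates, and it describes what customers do when current delays are posted. Laws \cite{laws} and Kelly and Laws \cite{kl} identified the bottlenecks of such networks as {\em generalized cuts} and derived pooling in a Brownian model. They argued that a form of shortest expected delay routing achieves it. Their argument is not a limit theorem for the queueing network. As far as we know, neither (a) nor (b) has been proved or disproved for SDR in general networks with multi-station routes.

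We show that both properties fail. Our first example has three stations and two types with two routes each. It has a unique critical cut, and every route is needed at capacity, so the failure is not caused by wasteful routes. We then determine the exact guarantee that SDR gives. If routes have at most $d$ stations, SDR is stable at every load below $1/d$, and no larger constant works. In particular, SDR can be unstable at arbitrarily small load. All our examples are feedforward and Markovian, and suitable static random routing stabilizes each of them below capacity.

The cause is delayed feedback. Customers held in an upstream queue are not yet visible at the station they have chosen, so later arrivals choose it too. The resulting herds create long downstream queues. These push other traffic into the upstream station, which makes the next herd larger. Our last result shows how to break this loop. If the rule counts the customers already committed to each station, and discounts downstream stations geometrically, then routing alone achieves (b) in feedforward networks.

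Much is known when every route is a single station. Stability is treated in \cite{fc,bramson11}, and pooling in \cite{fs,stolyar05}. In multihop networks, pooling has been proved for policies that also control the order of service \cite{ak,dl}. The throughput-optimal source routing schemes of \cite{afgz,sm,xj} likewise come with their own service disciplines.

The closest negative results concern other rules or other inputs. In \cite{dhk,xj}, join-the-shortest-queue is unstable in networks where a customer compares only the next queue; under SDR it sees the whole route. Paper \cite{afgz} shows that FIFO can be unstable under any routing when arrivals are adversarial. Paper \cite{ghs} considers a deterministic fluid whose particles revise their routes at every node, and shows that they can circulate forever. Oscillation of shortest path routing \cite{bertsekas} and herding caused by old information \cite{mitz} are well-known effects. Here the information is current, the lag is produced by the queues themselves, and the oscillation grows without bound.

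Three of our techniques are borrowed. Proving transience through a sequence of growing cycles goes back to \cite{rs,bramson94}. The drift bound on the unscaled distance from a ray, used in Section~\ref{sec-pool}, is due to \cite{es}; see \cite{ss} for a version with weighted queues. The exponential limit is identified by the transform method of \cite{hm}.

Sections~\ref{sec-model} and \ref{sec-rules} define the model, the routing rules and the heavy traffic regime. Section~\ref{sec-main} states Theorems~\ref{th-three}--\ref{th-pool}, and Section~\ref{sec-back} collects facts about Markov chains. Stability below load $1/d$ is proved in Section~\ref{sec-stable}. Section~\ref{sec-herd} analyzes a single herd, and Sections~\ref{sec-three} and \ref{sec-sharp} apply this analysis to the two counterexamples. Section~\ref{sec-pool} proves pooling for the modified rule.

\subsection{Basic notation}

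Vectors are set in bold, and inequalities between them hold componentwise. We write $a^+=\max(a,0)$. For a vector $\by$ indexed by stations and a route $r$, we put $\by(r)=\sum_{j\in r}y_j$. The letter $C$ denotes a finite constant that may change from line to line.

\section{System model}\label{sec-model}

There are $J$ stations. Station $j$ has one FIFO server with exponential service times of rate $\mu_j>0$. There are finitely many types. Type $i$ arrives as a Poisson process of rate $\lambda_i>0$ and has a finite nonempty set $R_i$ of routes. A route is a nonempty sequence of distinct stations, and routes of different types are regarded as different. The network is {\em feedforward} if the stations can be numbered so that every route is increasing.

We build the system from independent Poisson {\em primitives}: an arrival process $N_i$ for each type, and a process $S_j$ of rate $\mu_j$ for each station. Station $j$ completes a service at each point of $S_j$ at which it is nonempty.

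The state lists, for each station, the routes of its customers in FIFO order. Let $Q_j$ be the number of customers at station $j$. Let $W_j\ge Q_j$ be the number of customers, anywhere in the network, who have yet to complete a service at $j$.

Routing rules depend on the current state and may be randomized, so the state is a countable Markov chain. The empty state can be reached from every state. We call the network {\em stable} if the mean time to reach it is finite from every state; there is then a unique stationary distribution. We call the network {\em transient} if $\sum_jQ_j(t)\to\infty$ almost surely from every initial state.

Let $m_i(\by)=\min_{r\in R_i}\by(r)$. A {\em plan} is a family of flows $f_r\ge0$ with $\sum_{r\in R_i}f_r=\lambda_i$. The {\em load} is
\begin{equation}\label{eq-load}
\rho=\min_{f}\max_j\frac1{\mu_j}\sum_{r\ni j}f_r
=\max\Big\{\sum_i\lambda_im_i(\by):\ \by\ge0,\ \bmu\cdot\by=1\Big\},
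\end{equation}
where the second equality is the minimax theorem. The inequalities $\sum_i\lambda_im_i(\by)\le\bmu\cdot\by$ are the generalized cut constraints of \cite{laws,kl}. If $\rho<1$, random routing according to an optimal plan gives a stable product-form network.

\section{Routing rules. Heavy traffic regime}\label{sec-rules}

\subsection{SDR definition}

The {\em delay} of route $r$ is $\Delta(r)=\sum_{j\in r}Q_j/\mu_j$. An {\em SDR rule} is any rule for which there is a constant $K\ge0$ such that an arriving type $i$ customer always receives a route $r$ with
\begin{equation}\label{eq-sdr}
\Delta(r)\le\min_{r'\in R_i}\Delta(r')+K .
\end{equation}
This covers minimization of $\sum_{j\in r}Q_j/\mu_j$ or of $\sum_{j\in r}(Q_j+1)/\mu_j$, with any tie-breaking and any fixed route surcharges.

Now take a feedforward network, numbered $1,\dots,J$ so that routes are increasing, and let $\kappa\in(0,1)$. The {\em committed-load rule} chooses a route minimizing
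\begin{equation}\label{eq-commit}
\sum_{j\in r}\kappa^j\,W_j/\mu_j ,
\end{equation}
with ties broken in a fixed order.

\subsection{Heavy traffic regime}

The {\em complete resource pooling} (CRP) condition holds at $\blambda^\star$ if the load of $\blambda^\star$ is $1$ and the maximizer $\bzeta$ in \eqref{eq-load} is unique and strictly positive. Thus exactly one generalized cut is critical, and it involves every station. A route $r\in R_i$ is {\em efficient} if $\bzeta(r)=m_i(\bzeta)$.

Let $\blambda=(1-\epsilon)\blambda^\star$ with $\epsilon\downarrow0$. Define the workload of the cut and its variance parameter by
\[
Z=\bzeta\cdot\bW,\qquad \sigma^2=\sum_i\lambda_i^\star m_i(\bzeta)^2+\sum_j\mu_j\zeta_j^2 .
\]

\begin{definition}
A rule {\em pools resources} at $\blambda^\star$ if the network is stable for all small $\epsilon>0$ and, in steady state, $\epsilon Z$ converges in distribution to an exponential variable with mean $\sigma^2/2$.
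\end{definition}

No rule can do better. Indeed, let $X=\sum_im_i(\bzeta)N_i-\sum_j\zeta_jS_j$. Under any rule $Z\ge0$ and $Z-X$ is nondecreasing, so $Z$ dominates the reflection of $X$ at zero. This reflection is the pooled single-server system. Since $X$ has drift $-\epsilon$ and variance rate $\sigma^2+O(\epsilon)$, its classical heavy traffic limit is the exponential law above.

\section{Main results}\label{sec-main}

\begin{theorem}\label{th-three}
Consider stations $0,1,2$ with $\bmu=(3,1,1)$, and two types with
\[
R_\tA=\{(0,1),(0,2)\},\qquad R_\tB=\{(0),(1,2)\},\qquad
(\lambda^\star_\tA,\lambda^\star_\tB)=(1.9,\ 1.15).
\]
The CRP condition holds at $\blambda^\star$ with $\bzeta=(2,1,1)/8$, and all four routes are efficient. Under any SDR rule, the network with arrival rates $\rho\blambda^\star$ is transient for every $\rho\in(60/61,1]$. Moreover, there are $c_0,p_0>0$ such that for all $\rho\in[0.99,1]$, starting from the empty state,
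\begin{equation}\label{eq-linear}
\PP\big(Q_0(t)\ge c_0t\ \text{ for all } t\ge1\big)\ge p_0 .
\end{equation}
\end{theorem}

Thus SDR does not pool resources. It has no Brownian limit on finite time intervals either, since by \eqref{eq-linear} the variables $\epsilon Q_0(t/\epsilon^2)$ are not tight for any $t>0$.

\begin{theorem}\label{th-sharp}
Let $d\ge2$.

(i) If every route has at most $d$ stations and $\rho<1/d$, then the network is stable under any SDR rule.

(ii) For every $\rho_0>1/d$ there is a feedforward network, with routes of at most $d$ stations and load less than $\rho_0$, which is transient under every SDR rule.
\end{theorem}

\begin{theorem}\label{th-pool}
Suppose a feedforward network satisfies the CRP condition at $\blambda^\star$. There is $\kappa_0>0$ such that, for every $\kappa\in(0,\kappa_0]$, the committed-load rule pools resources at $\blambda^\star$. Moreover, the steady-state distance from the unscaled vector $(\kappa^jW_j/\mu_j)_j$ to the ray spanned by $\bzeta$ has a second moment that stays bounded as $\epsilon\downarrow0$.
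\end{theorem}

Theorem~\ref{th-pool} makes no claim about networks with feedback, or about weighted rules that observe only $\bQ$.

\section{Background on Markov chains}\label{sec-back}

Let $G$ be the generator of the network chain. Its jump rates are bounded, and each state has finitely many successors. We use two standard forms of Foster's criterion; see \cite[Chapters 8 and 9]{robert} for (i) and \cite{mt} for (ii).

\begin{proposition}\label{prop-foster}
(i) Let $H=\sum_jW_j$. Suppose there is $t_0>0$ such that $\E H(t_0h)\le h/2$ for all but finitely many initial states, where $h=H(0)$. Then the network is stable.

(ii) Let $V,f\ge0$ be functions of the state with $GV\le-f+C$. Then $\E f\le C$ under any stationary distribution. If $f$ has finite sublevel sets, the network is stable.
\end{proposition}

Call a set of states {\em attainable} if it can be reached from the empty state in a bounded number of steps, as follows. At each step we choose which type arrives, or which nonempty station completes a service, while the routing rule makes any choice allowed by \eqref{eq-sdr}. An attainable set is reached by time $1$ with positive probability. This probability is bounded below in terms of the number of steps and of upper and lower bounds on the rates.

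\begin{lemma}\label{lem-trans}
Suppose that from every state of some attainable set, with positive probability the network never empties. Then the network is transient.
\end{lemma}

\begin{proof}
The empty state is not recurrent. Every state leads to it, so no state is recurrent. Only finitely many states have a given population, and the claim follows.
\end{proof}

\section{Stability below load $1/d$}\label{sec-stable}

\begin{proof}[Proof of Theorem~\ref{th-sharp}(i)]
Take any sequence of initial states with $h=H(0)\to\infty$, driven by the same primitives. For each route $r$, let $N_r$ count the arrivals assigned to $r$, and let $D_{rj}$ count their service completions at $j$, including those of initial customers. Let $H_r$ be the number of services still needed by route $r$ customers. Then $H=\sum_rH_r$ and
\[
H_r(t)=H_r(0)+|r|\,N_r(t)-\sum_{j\in r}D_{rj}(t).
\]
Scale time and space by $h$. By the law of large numbers for the primitives, almost surely every subsequence has a further subsequence along which these processes and the $Q_j$ converge, uniformly on compact sets, to Lipschitz limits. We mark the limits with bars.

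Let $t>0$ be a time at which all limits are differentiable and $\bar H(t)>0$. The set $P=\{j:\bar Q_j(t)>0\}$ is nonempty. Call a type {\em blocked} if all its routes meet $P$. We make three observations.

If $r$ misses $P$, then $\bar H_r(t)=0$. This is a minimum of $\bar H_r$, so $\bar H_r'(t)=0$.

If $j\in P$, then for large $h$ station $j$ is busy throughout a scaled neighborhood of $t$. Hence $\sum_{r\ni j}\bar D_{rj}'(t)=\mu_j$.

If type $i$ is not blocked, it has a route of zero limiting delay at $t$, whereas routes meeting $P$ have positive limiting delay. By \eqref{eq-sdr} and continuity, for large $h$ it uses no route meeting $P$ in a scaled neighborhood of $t$.

Summing over the routes that meet $P$ gives
\[
\bar H'(t)\le d\sum_{i\text{ blocked}}\lambda_i-\sum_{j\in P}\mu_j .
\]
Apply \eqref{eq-load} to a multiple of the indicator vector of $P$. This gives $\sum_{i\text{ blocked}}\lambda_i\le\rho\sum_{j\in P}\mu_j$. Therefore $\bar H'(t)\le-1/t_0$, where $1/t_0=(1-d\rho)\min_j\mu_j>0$.

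Since $\bar H(0)=1$, we get $\bar H(t_0)=0$. So $H(t_0h)/h\to0$ almost surely. These ratios are bounded by the uniformly integrable variables $1+d\sum_iN_i(t_0h)/h$, so their means also tend to $0$. Proposition~\ref{prop-foster}(i) applies.
\end{proof}

\section{Herds behind a congested station}\label{sec-herd}

Both counterexamples contain a station $0$ followed by stations $1,\dots,n$ of rate $1$, called {\em lanes}. The routes of type $\tA$ include $(0,1),\dots,(0,n)$, and we call these routes {\em designated}. Every other type has one designated route, which avoids the lanes. A designated route that visits station $0$ starts there. The types whose designated routes start at station $0$ have total arrival rate $(1+a)\mu_0$, and
\[
\lambda_\tA=(1+a)v,\qquad 0<a<1,\quad v>1 .
\]

Fix an SDR rule. The {\em forced system} follows this rule whenever it picks a designated route. Otherwise the choice is overridden by a designated route of least delay. Thus in the forced system a type $\tA$ customer always picks a lane whose queue is within $K$ of the shortest. The forced and actual systems agree until the first override. We will show that, with positive probability, there is none.

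It is convenient to start the clock at a large time $x$. We assume the following at that time:
\begin{itemize}
\item[(I)] Customers outside the lanes are on designated routes, and customers in the lanes are at their last station. Station $0$ holds $\lfloor a\mu_0x\rfloor$ customers. For each $m$, the number of type $\tA$ customers among the first $m$ of them is within $1$ of $mv/\mu_0$.
\end{itemize}
Let $\Omega_x$ be the event that every primitive process, of rate $\nu$ say, has a number of points in $(x,t]$ within $t^{2/3}$ of $\nu(t-x)$, for all $t\ge x$. A centered Poisson process is almost surely $o(u^{2/3})$ at time $u$. Hence $\PP(\Omega_x)\to1$ as $x\to\infty$, uniformly over bounded rates.

For the rest of this section we work on $\Omega_x$, in the forced system, with $x$ large. Constants in $O(\cdot)$ depend only on the network, on $K$, and on the parameter $\eta$ below.

\begin{lemma}\label{lem-queue}
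Let $T\ge x$. Suppose that, for $t$ in an interval starting at $T$, station $j$ receives $\nu(t-T)+O(t^{2/3})$ customers during $(T,t]$. Then on this interval
\[
Q_j(t)=\big(Q_j(T)+(\nu-\mu_j)(t-T)\big)^++O(t^{2/3}).
\]
If $\nu>\mu_j$, the number of departures during $(T,t]$ is $\mu_j(t-T)+O(t^{2/3})$.
\end{lemma}

\begin{proof}
The process $Q_j$ is the reflection at zero of $Q_j(T)$ plus the input minus the increment of $S_j$. Reflection is Lipschitz in the supremum norm. It maps an affine function with nonnegative initial value to its positive part. The last claim follows by flow balance.
\end{proof}

Let $\varphi(s)$ be the time at which the last customer present at station $0$ at time $s$ leaves that station.

\begin{lemma}\label{lem-front}
For $x\le s\le t$:

(i) $Q_0(t)/\mu_0=at+O(t^{2/3})$ and $\varphi(s)=(1+a)s+O(s^{2/3})$;

(ii) the number of customers entering the lanes during $(s,t]$ is $v(t-s)+O(t^{2/3})$.
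\end{lemma}

\begin{proof}
Lemma~\ref{lem-queue} gives the formula for $Q_0$. It also shows that station $0$ has $\mu_0(t-s)+O(t^{2/3})$ departures during $(s,t]$. Under FIFO, $\varphi(s)$ is the time at which this count reaches $Q_0(s)$. This proves (i).

Number the customers of station $0$ in order of service. If the $m$th has arrived by time $t$, then by (I) and the definition of $\Omega_x$, the first $m$ include $mv/\mu_0+O(t^{2/3})$ of type $\tA$. Together with the departure count, this proves (ii).
\end{proof}

The next lemma follows one herd. Lane $1$ catches up with lane $2$ at a time $c$, but it keeps receiving all the traffic until about $(1+a)c$.

\begin{lemma}\label{lem-herd}
Fix $\eta>0$. Suppose that at a time $T\ge x$ all type $\tA$ customers at station $0$ are routed to lane $1$. Define
\[
\ell_1(t)=Q_1(T)+(v-1)(t-T),\qquad \ell_j(t)=\big(Q_j(T)-(t-T)\big)^+\quad(j\ge2),
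\]
and $c=T+(Q_2(T)-Q_1(T))/v$. Assume that $\eta T\le Q_2(T)-Q_1(T)\le T$, and that $\ell_j\ge\ell_2+\eta T$ on $[T,(1+a)c]$ for all $j\ge3$. Then there is a time
\[
T'=(1+a)c+O(T^{2/3})\ \ge\ (1+a/2)T
\]
at which all type $\tA$ customers at station $0$ are routed to lane $2$, and
\begin{equation}\label{eq-lanes}
Q_j(t)=\ell_j(t)+O(T^{2/3}),\qquad T\le t\le T',\quad 1\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
We have $(1+\eta/v)T\le c\le2T$. The function $\ell_1-\ell_2$ increases with slope at least $v-1$, and it vanishes at $c$.

Let $\tau$ be the smaller of $(1+a)c$ and the first time after $T$ at which a customer enters a lane other than $1$. By Lemmas~\ref{lem-queue} and \ref{lem-front}(ii), there is $C_1$ with $|Q_j-\ell_j|\le C_1T^{2/3}$ on $[T,\tau]$ for all lanes. Choose $C_2$ with $(v-1)C_2>2C_1+K$, and put $c_\pm=c\pm C_2T^{2/3}$. Consider a type $\tA$ customer arriving at $s\in(T,\tau]$. It does not pick a lane $j\ge3$. It picks lane $1$ if $s\le c_-$, and lane $2$ if $s\ge c_+$.

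Suppose $\tau<(1+a)c$. The customer who enters a lane at time $\tau$ is not routed to lane $1$. It therefore arrived after $T$, and hence after $c_-$. By FIFO, $\tau>\varphi(c_-)$. So in all cases Lemma~\ref{lem-front}(i) gives $\tau=(1+a)c+O(T^{2/3})$.

Set $T'=\max\{\tau,\varphi(c_+)\}$. Then $T'-\tau=O(T^{2/3})$, so only $O(T^{2/3})$ transitions occur in $[\tau,T']$. This proves \eqref{eq-lanes}. On $[\tau,T']$ we have $t-c\ge aT/2$, so by \eqref{eq-lanes} lane $2$ is the shortest by a margin of order $T$. Thus every type $\tA$ customer arriving in $(c_+,T']$ picks lane $2$. Since $T'\ge\varphi(c_+)$, everyone at station $0$ at time $T'$ arrived in that interval.
\end{proof}

\section{The three-station network}\label{sec-three}

Consider the network of Theorem~\ref{th-three} with $\rho\in(60/61,1]$. Designate route $(0)$ for type $\tB$. This is the setting of Section~\ref{sec-herd}, with
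\[
n=2,\qquad a=\tfrac{61}{60}\rho-1\in(0,\tfrac1{60}],\qquad v=\tfrac{114}{61}\in(1.86,\,2).
\]
For $z$ in the interval $I=[5a/4,\,2a]$, define
\[
\theta(z)=(1+a)(1+z/v),\qquad F(z)=(v-1)\big(1-1/\theta(z)\big).
\]

\begin{lemma}\label{lem-numbers}
For every $z\in I$:
(i) $\theta(z)>1+z$;
(ii) $(v-1)z-a(1+z)\ge a/20$;
(iii) $F(z)$ lies in the interior of $I$.
\end{lemma}

\begin{proof}
Since $v<2$, we have $\theta(z)>1+a+z/2\ge1+z$. Next, $(v-1-a)z\ge0.84\cdot1.25a=1.05a$, which is (ii). For (iii), note that $F(z)\le(v-1)(a+z/v)<a+z/2\le2a$. Also $\theta(z)>1+1.6a$, so
\[
F(z)>0.86\cdot\frac{1.6a}{1+1.6a}>\frac{1.376\,a}{1.03}>\frac{5a}{4}.\qedhere
\]
\end{proof}

Call a time $T$ {\em good} if, possibly after exchanging the names of the lanes, all type $\tA$ customers at station $0$ are routed to lane $1$, $Q_1(T)\le T^{3/4}$, and $Q_2(T)/T\in I$.

\begin{lemma}\label{lem-three}
Let $x$ be large. Suppose that (I) holds and that time $x$ is good. Then on $\Omega_x$ no override ever occurs.
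\end{lemma}

\begin{proof}
Let $T\ge x$ be good in the forced system, and put $z=Q_2(T)/T$. Lemma~\ref{lem-herd} applies with $\eta=a$ and gives $T'=\theta(z)T+O(T^{3/4})$. The strict inequalities of Lemma~\ref{lem-numbers} hold with a uniform margin on the compact set $I$. By (i), $\ell_2(T')=0$, so $Q_2(T')=O(T^{2/3})\le(T')^{3/4}$. By (iii),
\[
Q_1(T')/T'=F(z)+O(T^{-1/4})\in I .
\]
Hence $T'$ is good, with the lanes exchanged. By induction, $[x,\infty)$ is covered by such cycles $[T,T']$.

On each cycle, \eqref{eq-lanes} and Lemma~\ref{lem-front}(i) give
\[
Q_1(t)+Q_2(t)-Q_0(t)/3=T\psi(t/T)+O(T^{3/4}),
\]
where $\psi(u)=(v-1)(u-1)+(1+z-u)^+-au$. The slope of $\psi$ is $v-2-a<0$ to the left of $1+z$, and $v-1-a>0$ to the right. So $\psi\ge\psi(1+z)\ge a/20$, by (ii). The delay of route $(1,2)$ therefore always exceeds that of route $(0)$ by more than $K$, and the SDR rule never picks it.
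\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-three}]
At $\blambda^\star$, put flow $0.95$ on each type $\tA$ route, $1.1$ on $(0)$, and $0.05$ on $(1,2)$. This plan loads each station exactly to capacity. Hence for every $\by\ge0$,
\[
\bmu\cdot\by-\sum_i\lambda_i^\star m_i(\by)=\sum_i\sum_{r\in R_i}f_r\big(\by(r)-m_i(\by)\big)\ge0 .
\]
Equality holds exactly when $y_1=y_2$ and $y_0=y_1+y_2$. This proves the CRP condition and the efficiency of all routes.

We claim that the states described in Lemma~\ref{lem-three} form an attainable set. Let $m=\lceil3ax/2\rceil$. Starting from the empty state, admit type $\tB$ customers, with no services, until $Q_1=m$. This takes a bounded number of steps, because route $(0)$ is chosen only when $Q_0/3\le Q_1+K$. Serve everyone at stations $0$ and $1$, leaving $\bQ=(0,0,m)$. Then admit $\lfloor3ax\rfloor$ customers in an order that satisfies (I). Throughout this last stage $Q_0/3\le ax<m-K$. So type $\tB$ takes $(0)$ and type $\tA$ takes $(0,1)$. The claim follows.

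Reset the clock to $x$ when this set is reached. By Lemmas~\ref{lem-three} and \ref{lem-front}(i), with probability at least $\PP(\Omega_x)>0$ we have $Q_0(t)\ge at$ at all later clock times. Lemma~\ref{lem-trans} gives transience.

For $\rho\in[0.99,1]$, the parameter $a$ lies in a compact subset of $(0,1/60]$. All estimates above are then uniform in $\rho$, so one value of $x$ serves for all such $\rho$. The probability of reaching the attainable set by time $1$ is also bounded below uniformly. This proves \eqref{eq-linear}.
\end{proof}

\section{Instability above load $1/d$}\label{sec-sharp}

The construction is a cascade. When a type is pushed onto a long route, it congests $d$ stations. These are the short routes of a type with a higher arrival rate, which is pushed onto its own long route in turn. Arrival rates rise along the cascade while delays fall. The last type forms herds, which restore large delays and block the first type.

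\subsection{The network}

Fix $d\ge2$ and $\rho_0>1/d$. Choose the following, in this order:
\begin{itemize}
\item $g>1$ and $\delta_1\in(0,1/(3d))$ with $g(1+\delta_1)^d<d\rho_0$;
\item an integer $k\ge1$ with $8g^{-k}<\rho_0$, and $\delta_i=\delta_1(2d)^{1-i}$ for $i\le k$;
\item an even integer $n>3/\delta_k$.
\end{itemize}
Put
\[
q=2^{1/n},\qquad v=\sum_{j=1}^nq^j=\frac q{q-1},\qquad
a=\frac{q^{n-1}-1}{1+\sum_{j=0}^{n-2}q^j}.
\]
Then $n\le v\le2n$, $\ 0<a<q-1\le1/n$, and $q^2-1\le2/n$. The definition of $a$ is equivalent to
\begin{equation}\label{eq-eigen}
q^{n+1}=(1+a)q^2+a\sum_{j=2}^nq^j .
\end{equation}

There are $n$ lanes, and station $0$ has rate $\mu_0=v$. The types are $1,\dots,k+1$, where type $k+1$ is $\tA$. Their rates are $\lambda_i=(1+a)v\,g^{\,i-k-1}$. For each $i\le k$ there is a {\em layer} of $d$ further stations, with rates $\lambda_i(1+\delta_i)^{-l}$, $l=1,\dots,d$.

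The designated route of type $i\le k$ visits the stations of layer $i$ in this order. The designated routes of type $\tA$ are $(0,1),\dots,(0,n)$. The remaining routes are:
\begin{itemize}
\item for type $1$, the $n/2$ pairs of lanes $(j,\,j+n/2)$, $1\le j\le n/2$;
\item for type $i+1$, where $1\le i\le k$, the $d$ one-station routes in layer $i$.
\end{itemize}
The network is feedforward, and no route has more than $d$ stations.

To bound the load, split each type evenly over its non-designated routes. Each lane then has utilization $2\lambda_1/n\le8g^{-k}<\rho_0$. Each station of layer $i$ has utilization at most $g(1+\delta_i)^d/d<\rho_0$. So the load is less than $\rho_0$.

\subsection{The unstable trajectory}

Let $\xi_x$ be the following state. Each station $j$ of layer $i$ holds $\lfloor\delta_i\mu_jx\rfloor$ type $i$ customers on their designated route. Lane $j$ holds $\lfloor(q^j-1)x\rfloor$ type $\tA$ customers. Station $0$ holds $\lfloor avx\rfloor$ type $\tA$ customers, all routed to lane $1$. This state satisfies (I).

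\begin{lemma}\label{lem-attain}
For large $x$, the state $\xi_x$ is attainable.
\end{lemma}

\begin{proof}
Admit type $1$ customers, with no services. The routes of this type are disjoint, so by \eqref{eq-sdr} their delays stay within a constant of each other. After a bounded number of steps, each lane $j\le n/2$ holds at least $2\lceil x\rceil$ customers. Serve $\lceil x\rceil$ customers at each of these lanes, and empty layer $1$. Now every lane holds at least $x$ customers, and all other stations are empty.

Fill layers $1,\dots,k$ in turn, each from its last station to its first. To place a customer in layer $i$, admit a type $i$ customer and serve it through the empty earlier stations of the layer. Its designated route has delay at most $d\delta_ix$. Its other routes have delay at least $x$ if $i=1$, and at least $2d\delta_ix-O(1)$ otherwise. So it does take the designated route.

Next treat the lanes $j=1,\dots,n$ in turn. Empty lane $j$; its customers leave or move to a lane not yet treated. Admit $\lfloor(q^j-1)x\rfloor\le x$ type $\tA$ customers, and then serve them all at station $0$. Each of them picks $(0,j)$. Indeed, this route has delay at most $x/v<\delta_kx/3$, the stations of layer $k$ have delay $\delta_kx-O(1)$, and every other lane holds at least $(q-1)x-1>K$ customers.

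Finally, admit $\lfloor avx\rfloor$ type $\tA$ customers. Lane $1$ is the shortest by a margin of order $x$, and route $(0,1)$ has delay at most $(a+q-1)x<2\delta_kx/3$. So all of them pick this route.
\end{proof}

\begin{lemma}\label{lem-wave}
Start the forced system from $\xi_x$ at a large time $x$. On $\Omega_x$, for all $t\ge x$ and $j\le n/2$,
\[
\min_{1\le l\le n}Q_l(t)\le\big(2/n+O(x^{-1/3})\big)t,\qquad
Q_j(t)+Q_{j+n/2}(t)\ge\big(\sqrt2-1-O(x^{-1/3})\big)t .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-herd} repeatedly, obtaining times $T_0=x,T_1,\dots$. After each application we renumber the lanes cyclically, so that lane $2$ becomes lane $1$ and lane $1$ becomes lane $n$. At time $T_p$, put
\[
b_j=Q_j(T_p)+T_p,\qquad
\beta_p=\max_j\Big|\frac{b_j}{xq^{p+j}}-1\Big|,\qquad
e_p=vT_p-\sum_{j=1}^nb_j .
\]
Initially $\beta_0=O(1/x)$ and $e_0=O(1)$.

First consider the exact case $\beta_p=e_p=0$. Then $T_p=xq^p$ and $Q_2(T_p)-Q_1(T_p)=(q^2-q)T_p$. By \eqref{eq-eigen}, $(1+a)c=qT_p$. For $j\ge2$,
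\begin{equation}\label{eq-exact}
\ell_j(t)=q^jT_p-t\ge(q^2-q)T_p,\qquad T_p\le t\le qT_p .
\end{equation}
By continuity and scaling, there are constants $\beta,\eta>0$ with the following property. If $\beta_p\le\beta$ and $|e_p|\le\beta T_p$, then Lemma~\ref{lem-herd} applies at $T_p$, and no $\ell_j$ reaches zero by time $T_{p+1}$.

Suppose these two bounds hold at steps $0,\dots,p$. Let $b_j'$ be the values at $T_{p+1}$, after renumbering. By \eqref{eq-lanes},
\[
b_j'=b_{j+1}+O(T_p^{2/3})\quad(j<n),\qquad
b_n'=b_1+v(T_{p+1}-T_p)+O(T_p^{2/3}).
\]
Hence $e_{p+1}=e_p+O(T_p^{2/3})$. The times grow by a factor of at least $1+a/2$ at each step. So $e_p$ and $e_{p+1}$ are $O(T_p^{2/3})$, with a constant independent of $p$. Substituting $vT_{p+1}=(1+a)(vT_p+b_2-b_1)+O(T_p^{2/3})$, we obtain
\[
b_n'=(1+a)b_2+a\sum_{j=2}^nb_j+O(T_p^{2/3}).
\]

The coefficients in this recursion are positive. By \eqref{eq-eigen}, each ratio $b_j'/(xq^{p+1+j})$ is therefore a convex combination of the ratios $b_l/(xq^{p+l})$, up to an error $O((xq^p)^{-1/3})$. Thus
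\[
\beta_{p+1}\le\beta_p+O\big((xq^p)^{-1/3}\big).
\]
Summing over the steps gives $\beta_{p+1}=O(x^{-1/3})$, uniformly in $p$. For large $x$, both bounds therefore hold at step $p+1$, and the induction continues forever.

It follows that $T_p=xq^p(1+O(x^{-1/3}))$. Moreover, on the $p$th cycle and for $j\ge2$,
\[
Q_j(t)=q^jT_p-t+O(x^{-1/3})\,t .
\]
Taking $j=2$ gives the first claim, since $q^2T_p-t\le(q^2-1)t$. In any cyclic numbering, one lane of each pair has a number $j\ge n/2+1$. For that lane, $q^jT_p\ge\sqrt2\,qT_p\ge(\sqrt2-O(x^{-1/3}))t$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}(ii)]
Start the forced system from $\xi_x$ and work on $\Omega_x$. Layer $i$ is a tandem fed only by type $i$. Apply Lemma~\ref{lem-queue} to its stations in order. Each has input rate $1+\delta_i$ times its service rate, so each has delay $\delta_it+O(t^{2/3})$. Together with Lemmas~\ref{lem-front}(i) and \ref{lem-wave}, this gives the following bounds on delay divided by $t$, up to errors $O(x^{-1/3})$:
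\[
\begin{array}{l|c|c}
\text{type}&\text{best designated route, at most}&\text{any other route, at least}\\\hline
1&d\delta_1<1/3&\sqrt2-1\\
2\le i\le k&d\delta_i=\delta_{i-1}/2&\delta_{i-1}\\
\tA&a+2/n\le3/n&\delta_k
\end{array}
\]
In each row the first bound is strictly smaller than the second. For large $x$, the difference in delay exceeds $K$ at all times $t\ge x$. Hence no override occurs, and the actual network never empties on $\Omega_x$. Lemmas~\ref{lem-attain} and \ref{lem-trans} complete the proof.
\end{proof}

\section{Pooling under the committed-load rule}\label{sec-pool}

We now work in the setting of Theorem~\ref{th-pool}. Put $\gamma_j=\kappa^j/\mu_j$ and $y_j=\gamma_jW_j$. By \eqref{eq-commit}, type $i$ takes a route $r_i$ with $\by(r_i)=m_i(\by)$. Define
\[
M(\by)=\sum_i\lambda_i^\star m_i(\by),\qquad \Phi(\by)=\bmu\cdot\by-M(\by).
\]
The function $\Phi$ is a maximum of finitely many linear functions. By the CRP condition it is nonnegative on the orthant, and it vanishes there exactly on the ray spanned by $\bzeta$.

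The difficulty is that a station may be empty while many customers are committed to it. The resulting loss of drift is measured by
\[
\Theta=\sum_{j:\,Q_j=0}\mu_jy_j .
\]

\begin{lemma}\label{lem-starve}
There is $\kappa_0>0$ such that for all $\kappa\le\kappa_0$ we have $\Theta\le\Phi(\by)/2$ in every state.
\end{lemma}

\begin{proof}
Suppose $Q_j=0$. Every customer counted in $W_j$ is then at a station $l<j$, and is counted in $W_l$. Hence
\begin{equation}\label{eq-starve}
\mu_jy_j=\kappa^jW_j\le\kappa\sum_{l<j}\kappa^lW_l\le\kappa\,\bmu\cdot\by .
\end{equation}
Let $\kappa_1=\frac12\min_j\mu_j\zeta_j$. The compact set $\{\by\ge0:\ \bmu\cdot\by=1,\ \min_j\mu_jy_j\le\kappa_1\}$ does not contain $\bzeta$. So $\Phi\ge\alpha$ on this set, for some $\alpha>0$ that does not depend on $\kappa$. Take $\kappa_0=\min\{\kappa_1,\alpha/(2J)\}$. If some station is empty, \eqref{eq-starve} gives
\[
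\Phi(\by)\ge\alpha\,\bmu\cdot\by\ge2J\kappa\,\bmu\cdot\by\ge2\Theta .
\]
If no station is empty, then $\Theta=0$.
\end{proof}

Fix $\kappa\le\kappa_0$. From now on constants may depend on $\kappa$, but not on $\epsilon$. Use the inner product $\langle\by,\by'\rangle=\sum_jy_jy_j'/\gamma_j$ and its norm. Then $\langle\by,\bzeta\rangle=Z$, and the projection of $\by$ on the ray is $\by_\parallel=Z\bzeta/\|\bzeta\|^2$. Let $Y=\|\by-\by_\parallel\|$.

Since $M(\bzeta)=\bmu\cdot\bzeta=1$, we have
\begin{equation}\label{eq-GZ}
GZ=-\epsilon+U,\qquad
U=(1-\epsilon)\sum_i\lambda_i^\star\big(\bzeta(r_i)-m_i(\bzeta)\big)+\sum_{j:\,Q_j=0}\mu_j\zeta_j\ \ge0 .
\end{equation}

\begin{lemma}\label{lem-collapse}
For all small $\epsilon>0$ the network is stable. In steady state $\E Z<\infty$ and $\E Y^2\le C$.
\end{lemma}

\begin{proof}
An arrival on route $r$ raises $W_j$ by one for each $j\in r$. A service at $j$ lowers $W_j$ by one. Since $\|\by\|^2=\sum_j\gamma_jW_j^2$, Lemma~\ref{lem-starve} gives
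\begin{equation}\label{eq-GL}
G\|\by\|^2\le2(1-\epsilon)M(\by)-2\bmu\cdot\by+2\Theta+C\le-\Phi(\by)-2\epsilon M(\by)+C .
\end{equation}
The right side is at most $-\epsilon\,\bmu\cdot\by+C$. Proposition~\ref{prop-foster}(ii) gives stability and $\E Z<\infty$.

Next, $Y^2=\|\by\|^2-Z^2/\|\bzeta\|^2$. By \eqref{eq-GZ}, $G(Z^2)\ge2Z\,GZ\ge-2\epsilon Z$. Also $Z/\|\bzeta\|^2=M(\by_\parallel)$. Since $M$ is Lipschitz, \eqref{eq-GL} yields
\[
G(Y^2)\le-\Phi(\by)+2\epsilon\big(M(\by_\parallel)-M(\by)\big)+C\le-\Phi(\by)+C\epsilon Y+C .
\]
By Hoffman's bound \cite{hoffman}, the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Applied to $\{\by\ge0:\Phi(\by)\le0\}$, it gives $\Phi(\by)\ge2\delta Y$ for some $\delta>0$. So $G(Y^2)\le-\delta Y+C$ for small $\epsilon$.

The jumps $h$ of $Y$ are bounded, and
\[
(Y+h)^3-Y^3=\tfrac32Y\big((Y+h)^2-Y^2\big)+\tfrac32Yh^2+h^3 .
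\]
Hence $G(Y^3)\le\frac32Y\,G(Y^2)+C(Y+1)\le-\delta Y^2+C$. Apply Proposition~\ref{prop-foster}(ii) once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-pool}]
Lemma~\ref{lem-collapse} gives stability and the second moment bound. It remains to identify the limit of $\epsilon Z$. We work in steady state, and let $\mathcal U$ be the event $\{U>0\}$.

There is $\eta>0$ such that $Y<\eta Z$ implies $U=0$. Indeed, $\by/Z$ is then close to $\bzeta/\|\bzeta\|^2$. So every route that minimizes $\by(r)$ is efficient. Also $\mu_jy_j>\kappa_1\,\bmu\cdot\by$ for all $j$, and by \eqref{eq-starve} no station is empty. Thus $Z\le Y/\eta$ on $\mathcal U$.

Since $\E Z<\infty$ and the rates are bounded, $\E\,GZ=0$. That is, $\E U=\epsilon$. For $\epsilon\le1/2$, the variable $U$ is bounded above and, on $\mathcal U$, bounded below by a positive constant. So $\PP(\mathcal U)\le C\epsilon$. By the Cauchy--Schwarz inequality,
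\begin{equation}\label{eq-UZ}
\E[UZ]\le C\,\E[Y1_{\mathcal U}]\le C\sqrt\epsilon .
\end{equation}

Fix $s>0$. The sum over transitions of the rate times the squared jump of $Z$ equals $\sigma^2+O(\epsilon)+O(1_{\mathcal U})$. Taylor's formula and \eqref{eq-GZ} give
\[
Ge^{-s\epsilon Z}=e^{-s\epsilon Z}\Big(s\epsilon(\epsilon-U)+\tfrac12s^2\epsilon^2\sigma^2+O(\epsilon^3)+O(\epsilon^21_{\mathcal U})\Big).
\]
The left side has mean zero. Dividing by $s\epsilon^2$, we get
\[
\big(1+\tfrac12s\sigma^2\big)\,\E e^{-s\epsilon Z}=\epsilon^{-1}\E\big[Ue^{-s\epsilon Z}\big]+O(\epsilon).
\]
By $\E U=\epsilon$ and \eqref{eq-UZ},
\[
0\le1-\epsilon^{-1}\E\big[Ue^{-s\epsilon Z}\big]\le s\,\E[UZ]\to0 .
\]
Hence $\E e^{-s\epsilon Z}\to(1+s\sigma^2/2)^{-1}$ for every $s>0$. This is the Laplace transform of the exponential distribution with mean $\sigma^2/2$.
\end{proof}

\end{document}
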